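\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{note}[theorem]{Note}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\lt}{\mathrm{l}}
\newcommand{\rt}{\mathrm{r}}
\newcommand{\la}{\lambda}

\begin{document}

\title[Recursion and Hamiltonian operators for nonabelian Lax lattices]
{Classification of recursion and Hamiltonian operators for nonabelian Lax lattices}
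\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all rational recursion operators, all rational Hamiltonian operators and all local symmetries of the nonabelian lattices with Lax operator $\cS^q+u^1\cS^{q-d}+\dots+u^m\cS^{q-md}$. The recursion operators form a field $\C(\Re)$ and are Nijenhuis. The Hamiltonian operators form a line $\C(\Re)H$ over this field and are pairwise compatible. The local symmetries are spanned by the Lax flows and at most one translation. In particular, the nonabelian Narita--Itoh--Bogoyavlensky lattice is bi-Hamiltonian for every $p$, and its known Hamiltonian operator is the only weakly nonlocal one. Finally, we apply the results to other systems, including the Toda, Blaszak--Marciniak and Belov--Chaltikian lattices.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is the full set of recursion operators, Hamiltonian operators and symmetries of an integrable lattice whose fields do not commute. The motivating example is the nonabelian Narita--Itoh--Bogoyavlensky (NIB) lattice
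\begin{equation}\label{nib}
u_t=\sum_{k=1}^p(u_ku-uu_{-k}),\qquad p\geq1,
\end{equation}
where $u_k=\cS^ku$ and $\cS$ is the shift. Its Lax operator is $\cS+u\cS^{-p}$ \cite{Bog88,Bog91}.

The Hamiltonian theory of evolution equations on associative algebras goes back to Olver and Sokolov \cite{OS} and Kupershmidt \cite{Kup}. For \eqref{nib}, Casati and Wang \cite{CW} found one recursion operator and one Hamiltonian operator, and proved that the former generates local symmetries. The formalism was later recast in terms of double multiplicative Poisson vertex algebras \cite{CW2,FV}. Nonabelian lattices of low order were classified in \cite{NW}, and the whole hierarchy of \eqref{nib} was quantised in \cite{CMW}. To our knowledge, it has not been shown that the recursion operator of \eqref{nib} is Nijenhuis, that it produces further Hamiltonian structures, or that the known structures are exhaustive. Even for a commuting field and general $p$, the Nijenhuis property is stated in \cite{W12} with the proof omitted, and the second Hamiltonian structure given there depends on it.

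We answer these questions for all the Lax operators
\begin{equation}\label{lax}
L=\cS^q+\sum_{j=1}^m u^j\cS^{q-jd},\qquad q\neq0,\quad \gcd(q,d)=1,\quad p:=md-q\geq1,
\end{equation}
where $m,d\geq1$ and $q$ may have either sign. The choice of this class is explained by a theorem of Carpentier \cite{Car}. Up to replacing $\cS$ by a power, these are all the monic scalar difference operators with independent commuting coefficients and negative lowest exponent that admit infinitely many Lax flows. Their Hamiltonian structures are left open in \cite{Car}. In the commutative case several subfamilies were already understood, such as $d=1$, $q>0$ \cite{Carlet} and the first structure of the Bogoyavlensky lattices \cite{ZTOF,Suris}.

In Section \ref{sec:form} we define nonlocal operators by evaluating them on pairs of matrix representations, an idea from the theory of noncommutative rational functions \cite{KV,KVV}. We then prove that, under a mild condition on the dispersion law, every rational recursion operator is Nijenhuis and every invariant skewsymmetric rational operator is Poisson (Theorem \ref{thm:auto}). For local operators of commutative partial differential equations, an analogue of the second statement is due to Kersten, Krasil'shchik and Verbovetsky \cite{KKV}.

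In Section \ref{sec:lax} we construct a recursion operator $\Re$ and a Hamiltonian operator $H$ for every $L$ in \eqref{lax}. We show that $\Re$ links the local Lax flows, and that the operators $\varphi(\Re)H$, with $\varphi$ a rational function, are compatible Hamiltonian operators (Theorems \ref{thm:R} and \ref{thm:H}).

In Section \ref{sec:class} we prove that nothing else exists (Theorems \ref{thm:class} and \ref{thm:sym}):
\begin{align*}
\{\text{rational recursion operators}\}&=\C(\Re),\\
\{\text{rational Hamiltonian operators}\}&=\C(\Re)H,\\
\{\text{local symmetries}\}&=\operatorname{span}\{\text{Lax flows}\}.
\end{align*}
When $q>0$ and $d=1$, the translation $L\mapsto L+\mathrm{const}$ must be added to the last line.

Finally, Section \ref{sec:ex} contains explicit formulae for the two-parameter family $\cS^q+u\cS^{-p}$, which reduce to those of \cite{CW} when $q=1$. It also treats the other lattices considered in that paper.

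\section{Nonlocal nonabelian operators: the matrix formalism}\label{sec:form}

We work over $\C$. Let $\cA$ be the algebra of noncommutative Laurent polynomials in $u^i_k$, $1\le i\le m$, $k\in\mathbb Z$. A \emph{local operator} is a matrix whose entries are finite sums of terms $\lt_f\rt_g\cS^k$, where $\lt_f$ and $\rt_g$ are left and right multiplication by $f,g\in\cA$. As in \cite{CW}, $K_*$ is the Fr\'echet derivative of $K\in\cA^m$, $\dagger$ is the formal adjoint, and $\delta h$ is the variational derivative of a functional $h=\int\Tr f$. ``Generic'' means in a nonempty Zariski open set, and ``almost all'' means outside a set of measure zero.

\subsection{The space of rational difference operators}

A \emph{point of size $n$} is a tuple $x=(s_x,u_x^1,\dots,u_x^m)$ of $n\times n$ matrices with $s_x$ invertible. Points of size one are called \emph{scalar}. The substitution $u^i_k\mapsto s_x^ku_x^is_x^{-k}$ gives a value $f(x)$ to $f\in\cA$, provided the inverses in $f$ exist.

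For points $x,y$ of sizes $n,n'$, let $M_{xy}$ be the space of $n\times n'$ matrices and put $T_{xy}=M_{xy}^m$. Local operators act on these spaces by
\[
\lt_fX=f(x)X,\qquad \rt_fX=Xf(y),\qquad \cS X=s_xXs_y^{-1}.
\]
The pairing $\langle\theta,X\rangle=\sum_i\tr\theta_iX^i$ between $T_{yx}$ and $T_{xy}$ turns the formal adjoint into transposition. The advantage of using two points is that operators such as $\cS-1$ and $\lt_u-\rt_u\cS$ are invertible at a generic pair.

\begin{definition}
A \emph{rational operator} is an expression built from local operators by finitely many sums, products and inversions, which is defined at some pair of points. Two expressions are equal if they agree at every pair where both are defined.
\end{definition}

The values of a rational operator respect conjugations and direct sums of points. They do not change when $s_x$ and $s_y$ are multiplied by the same number. Taking direct sums, we see that an identity which holds at generic pairs of size $kn$, for a fixed $n$ and all $k\ge1$, holds wherever it is defined.

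Derivatives are read off from triangular points. For $Y\in T_{yw}$, let $[y,Y,w]$ be the point with
\[
s=\begin{pmatrix}s_y&0\\0&s_w\end{pmatrix},\qquad
u^i=\begin{pmatrix}u_y^i&Y^i\\0&u_w^i\end{pmatrix}.
\]
If $\Lambda$ is defined at $(x,y)$ and $(x,w)$, then it is defined at $(x,[y,Y,w])$ and is block triangular there. Its off-diagonal block maps $X\in T_{xy}$ to an element $\Lambda'[Y]X\in T_{xw}$. This is the derivative of $\Lambda$ along $Y$, applied to $X$. In the same way, the pair $([x,X,y],w)$ defines $\Lambda'[X]Y\in T_{xw}$. For $K\in\cA^m$ we write
\[
K''(X,Y)=K_*'[X]Y=K_*'[Y]X .
\]
It is the corner block of the value of $K$ at the triangular point with diagonal $x,y,w$, superdiagonal $X,Y$ and zero corner.

\subsection{Nijenhuis and Hamiltonian operators}

For $X,\theta_1\in T_{xy}$, $Y,\theta_2\in T_{yw}$ and $\theta_3\in T_{wx}$ we form the usual expressions \cite{Olver,W12}
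\begin{align*}
\cN_\Lambda(X,Y)&=\Lambda'[\Lambda X]Y-\Lambda'[\Lambda Y]X-\Lambda\big(\Lambda'[X]Y-\Lambda'[Y]X\big),\\
\cJ_H(\theta_1,\theta_2,\theta_3)&=\langle\theta_1,H'[H\theta_2]\theta_3\rangle+\text{cyclic permutations}.
\end{align*}

\begin{definition}\label{def:P}
A rational $m\times m$ operator $\Lambda$ is \emph{Nijenhuis} if $\cN_\Lambda=0$ wherever it is defined. An operator $H$ is \emph{Poisson} if $H^\dagger=-H$ and $\cJ_H=0$ wherever it is defined. Two Poisson operators are \emph{compatible} if all their linear combinations are Poisson.
\end{definition}

\begin{note}
For local $H$ this is the condition $\mathbf{pr}_{H\theta}P=0$ of \cite{OS,CW}, since $\cJ_H$ is, up to a factor, the polarisation of that trivector. To see that evaluation loses nothing, consider a sum of terms $\int\Tr\theta_1f\,(\cS^j\theta_2)\,g\,(\cS^k\theta_3)\,h$ that vanishes at all triples. Rescaling $s_x,s_y,s_w$ separates the pairs $(j,k)$, and matrices separate the elements of $\cA$ because free groups are residually finite. So the sum is zero. For nonlocal $H$, the formal nonlocal variables of \cite{CW} become actual matrices.

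The points include all periodic sequences of matrices: take for $s$ a multiple of a cyclic block permutation, and take $u^i$ block diagonal. The block diagonal elements of $T_{xy}$ are then the Bloch waves. With blocks of size one, Definition \ref{def:P} gives the commutative Nijenhuis and Jacobi identities on such waves.
\end{note}

A system $u_t=K$, $K\in\cA^m$, moves each point $x$ with velocity $K(x)$, keeping $s_x$ fixed. We denote the derivative along this motion by $D_t$. A \emph{local symmetry} is an element $Q\in\cA^m$ whose evolutionary derivation $D_Q$ commutes with $D_t$.

\begin{definition}
A rational operator $\Lambda$ is a \emph{recursion operator}, and $H$ is a \emph{Noether operator}, if respectively
\begin{equation}\label{inv}
D_t\Lambda=K_*\Lambda-\Lambda K_*,\qquad D_tH=K_*H+HK_*^\dagger .
\end{equation}
A \emph{Hamiltonian operator of the system} is a Noether operator which is Poisson.
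\end{definition}

\subsection{Dispersive equations}

Let $c\in\C^m$ be a constant solution: $K$ is defined and vanishes at $u_k=c$. At the scalar pair $(s,c),(s',c)$, the operator $K_*$ is a matrix $K_*(\eta)$ of Laurent polynomials in $\eta=s/s'$. We call the system \emph{dispersive} if, for some such $c$, no number is an eigenvalue of $K_*(\eta)$ for all $\eta$. The eigenvalues are then nonconstant algebraic functions of $\eta$.

\begin{lemma}\label{lem:nr}
If $r\geq2$ and $\omega_0,\dots,\omega_r$ are branches of nonconstant algebraic functions, then $\omega_0(\eta_1\cdots\eta_r)-\sum_{i=1}^r\omega_i(\eta_i)$ is not constant.
\end{lemma}
\begin{proof}
Otherwise, applying $\eta_1\partial_{\eta_1}\eta_2\partial_{\eta_2}$ shows that $\omega_0=c_0+c_1\log\eta$. Such a function is algebraic only if it is constant.
\end{proof}

\begin{lemma}\label{lem:lead}
Let $D$ be a rational vector field on an affine space, regular and zero at $o$. Let $G$ be the additive group generated by the eigenvalues of its linear part. Suppose that a rational vector function $\tau\ne0$ satisfies $D\tau=A\tau$, where the matrix $A$ is regular at $o$. Write
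\[
\tau(o+\epsilon v)=\epsilon^k\tau_0(v)+O(\epsilon^{k+1}),\qquad \tau_0\neq0 .
\]
Then $\tau_0$ takes values in the sum of the generalised eigenspaces of $A(o)$ whose eigenvalues lie in $G$.
\end{lemma}
\begin{proof}
Let $D_0$ be the matrix of the linear part of $D$. The lowest order of the equation integrates to $\tau_0(e^{tD_0}v)=e^{tA(o)}\tau_0(v)$. Writing $\tau_0=g/h$ with polynomial $g$ and $h$, we get
\[
g(e^{tD_0}v)=h(e^{tD_0}v)\,e^{tA(o)}\tau_0(v).
\]
Fix $v$ with $h(v)\neq0$ and project on the generalised eigenspace of an eigenvalue $\nu$. The left side is an exponential polynomial in $t$ with exponents in $G$. The right side has exponents in $\nu+G$, and it is nonzero if the projection of $\tau_0(v)$ is. In that case $\nu\in G$.
\end{proof}

Note that $\tau$ is allowed to be singular at $o$.

\begin{theorem}\label{thm:auto}
Every rational recursion operator of a dispersive system is Nijenhuis. Every skewsymmetric rational Noether operator is Poisson, and any two of them are compatible.
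\end{theorem}
\begin{proof}
We first show that $\cN_\Lambda$ and $\cJ_H$ are invariant under the flow. Let $X$ and $Y$ solve the linearised equation $X_t=K_*X$; then so do $\Lambda X$ and $\Lambda Y$. The off-diagonal blocks of the first equation in \eqref{inv} at triangular points give
\begin{align*}
(D_t-K_*)(\Lambda'[X]Y)&=K''(X,\Lambda Y)-\Lambda K''(X,Y),\\
(D_t-K_*)(\Lambda'[Y]X)&=K''(\Lambda X,Y)-\Lambda K''(X,Y).
\end{align*}
Substituting in the definition of $\cN_\Lambda$, we find $(D_t-K_*)\cN_\Lambda(X,Y)=0$. Next let the $\theta_i$ solve $\theta_t=-K_*^\dagger\theta$, and put $X_i=H\theta_i$. The second equation in \eqref{inv} and skewsymmetry give
\[
D_t\langle\theta_1,H'[X_2]\theta_3\rangle
=\langle\theta_1,K''(X_2,X_3)\rangle-\langle\theta_3,K''(X_1,X_2)\rangle .
\]
The cyclic sum of the right side is zero.

Suppose that $\cN_\Lambda\neq0$ at some triple. Generic matrices are diagonalisable. Hence, for generic diagonal $s_x,s_y,s_w$, the tensor $\tau=\cN_\Lambda$ is a nonzero rational function of $u_x,u_y,u_w$. By invariance it satisfies $D_t\tau=A\tau$, where
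\[
A\tau=K_*\circ\tau-\tau\circ(K_*\otimes1+1\otimes K_*).
\]
We apply Lemma \ref{lem:lead} at the stationary point $o$ where all $u^i=c^iI$. There $K_*$ acts separately on each matrix entry, as $K_*(\eta)$ with $\eta$ a ratio of two diagonal entries of the $s$'s. The countable group $G$ involves only ratios of entries of the same $s$. It is therefore unchanged by the rescaling $s_x\mapsto\alpha s_x$, $s_w\mapsto\beta^{-1}s_w$. The eigenvalues of $A(o)$ become
\[
\omega_0(\alpha\beta\eta_0)-\omega_1(\alpha\eta_1)-\omega_2(\beta\eta_2),
\]
where the $\omega_i$ are eigenvalue branches of $K_*(\eta)$. By Lemma \ref{lem:nr}, none of them lies in $G$ for almost all $(\alpha,\beta)$. By Fubini's theorem, none lies in $G$ for almost all $s_x,s_y,s_w$. This contradicts Lemma \ref{lem:lead}.

The argument for $\cJ_H$ is the same, with eigenvalues $\omega_0(\alpha\beta\eta_0)+\omega_1(\eta_1/\alpha)+\omega_2(\eta_2/\beta)$. Compatibility follows because skewsymmetric Noether operators form a vector space.
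\end{proof}

\section{Integrable nonabelian Lax lattices}\label{sec:lax}

From now on $L$ is given by \eqref{lax}. We put
\[
N=p+q=md,\qquad \sigma=\operatorname{sign}q,\qquad u=u^m .
\]
The subscripts $+$ and $-$ select the nonnegative and the negative powers of $\cS$, and $\res$ is the coefficient of $\cS^0$. The inverse $L^{-1}$ is expanded in $\cS^{-1}$. The Lax flows are
\begin{equation}\label{flows}
L_{t_k}=K_k:=[(L^{\sigma kd})_+,L]=-[(L^{\sigma kd})_-,L],\qquad k\geq1 .
\end{equation}
Comparing the two expressions shows that $K_k$ contains only the powers $\cS^{q-jd}$, $1\le j\le m$. We identify it with the element of $\cA^m$ formed by its coefficients. The flows commute by the standard zero curvature argument \cite{Kup}. The \emph{lattice of $L$} is $L_t=K=[B,L]$, where $K=K_1$ and $B=(L^{\sigma d})_+$.

\subsection{From the Lax operator to the recursion operator}

At a point $x$, the substitution $\cS\mapsto zs_x$ turns $L$ and $B$ into matrix Laurent polynomials $L_x(z)$ and $B_x(z)$. For a pair $(x,y)$ let $E=M_{xy}[z,z^{-1}]$, and write $f\cS^k$ for $f(zs_y)^k\in E$. On $E$, the operator $L$ acts as $L_x$ from the left and as $L_y$ from the right, and likewise for $B$. The usual rules for multiplying difference operators then hold.

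Let $E^{(i)}\subset E$ be spanned by the powers congruent to $i$ modulo $d$. Let $V\subset E$ be spanned by the powers $-p,\dots,q-1$. We identify $X\in T_{xy}$ with $X(z)=\sum_jX^j\cS^{q-jd}$, so that $T_{xy}=V\cap E^{(q)}$.

We call $(x,y)$ \emph{regular} if $s_x^q$ and $s_y^q$ have no common eigenvalue, and neither do $u_xs_x^{-p}$ and $u_ys_y^{-p}$. Generic pairs are regular.

\begin{lemma}\label{lem:div}
At a regular pair, $E=V\oplus[L,E]$ and $E^{(q)}=T_{xy}\oplus[L,E^{(0)}]$.
\end{lemma}
\begin{proof}
The extreme terms of a commutator are
\begin{equation}\label{extreme}
[L,f\cS^k]=(\cS^q-1)(f)\,\cS^{k+q}+\dots+(\lt_u\cS^{-p}-\rt_{u_k})(f)\,\cS^{k-p}.
\end{equation}
Regularity means that both operators acting on $f$ are invertible. We can thus remove the powers $\geq q$, starting from the top, without creating powers below $-p$. In the same way we remove the powers below $-p$ without creating powers $\geq q$. The extreme powers of a nonzero commutator differ by at least $N$, so it cannot lie in $V$. Finally, $[L,E^{(i)}]\subset E^{(i+q)}$.
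\end{proof}

Let $\Pi\colon E\to V$ be the resulting projection. We define
\begin{equation}\label{defR}
\Re X=\Pi(L^dX),\qquad ZX=\Pi(z^dX),\qquad X\in T_{xy}.
\end{equation}
The proof of Lemma \ref{lem:div} computes $\Re$ by finitely many inversions of $\cS^q-1$ and $\lt_u\cS^{-p}-\rt_{u_k}$. So $\Re$ is a rational operator. This is a form of the method of \cite{GKS}. The map $Z$ is only an auxiliary rational function on pairs of given sizes. Since $[L,E]$ is stable under multiplication by $L$ and by $z^{\pm1}$, the map $Z$ is invertible and commutes with $\Re$.

\begin{lemma}\label{lem:eig}
Let $(x,y)$ be regular.
\begin{enumerate}
\item The operators $\Re$ and $Z$ commute with $D_t-K_*$.
\item For $z\neq0$, the cokernel of $Z-z^d$ is isomorphic to that of the map $Y\mapsto L_x(z)Y-YL_y(z)$ on $M_{xy}$.
\item Let $\xi$ be a row vector and $v$ a column vector, both nonzero, with $\xi L_x(z)=\la\xi$ and $L_y(z)v=\la v$. Then $X\mapsto\xi X(z)v$ is a left eigenvector of $Z$ and $\Re$, with eigenvalues $z^d$ and $\la^d$.
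\end{enumerate}
\end{lemma}
\begin{proof}
Put $\nabla Y=Y_t-[B,Y]$. Since $L_t=[B,L]$, the operator $\nabla$ commutes with multiplication by $L$ on either side, and by $z$. It therefore acts on $E^{(q)}/[L,E^{(0)}]\simeq T_{xy}$. Linearising the lattice gives $K_*X=[B,X]+[B_*X,L]$, so
\begin{equation}\label{Kstar}
K_*X=\Pi[B,X].
\end{equation}
Thus $\nabla$ induces $D_t-K_*$, which proves (1). Evaluation at $z$ identifies each $E^{(i)}$, modulo the image of multiplication by the polynomial in $z^d$ that vanishes at the given value, with $M_{xy}$. This proves (2). The functional in (3) is nonzero on $T_{xy}$ and vanishes on $[L,E]$, so (3) follows from \eqref{defR}.
\end{proof}

Scalar points are stationary for all the flows \eqref{flows}. For $a\in\C^m$ we put
\[
\la_a(z)=z^q+\sum_{j=1}^ma_jz^{q-jd},\qquad P_a=(\la_a^{\sigma d})_+ .
\]
At a regular scalar pair $x=(s_x,a)$, $y=(s_y,b)$, write $z_1=s_xz$, $z_2=s_yz$ and $\eta=s_x/s_y$. Then $T_{xy}$ is $E^{(q)}$ modulo multiples of $L_x-L_y$. By \eqref{defR} and \eqref{Kstar}, $Z$, $\Re$ and $K_*$ act on it as multiplication by $z^d$, $L_x^d$ and $B_x-B_y$. The eigenvalues of $\Re$ and $K_*$ are therefore
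\begin{equation}\label{disp}
\la^d\quad\text{and}\quad \omega=P_a(z_1)-P_b(z_2),\qquad\text{where }\la_a(z_1)=\la_b(z_2)=\la .
\end{equation}
The last equation has $N$ roots $z$, which give $m$ values of $z^d$. The analogous formula holds for every $(K_k)_*$.

\begin{lemma}\label{lem:disp}
Let $a_m\neq0$ and let the zeros of $\la_a$ in $\C^*$ be simple. For large $\eta$, the equation $\la_a(\eta z_2)=\la_a(z_2)$ has $N$ distinct roots. As $\eta\to\infty$, each root stays bounded, while $\eta z_2\to\infty$ and $\la^\sigma\to\infty$. In particular, the lattice is dispersive.
\end{lemma}
\begin{proof}
If $q>0$, substitute $z_2=\eta^{-q/N}v$ and divide by $\eta^{pq/N}$. The limiting equation is $v^N=a_m$. If $q<0$, the limiting equation is $\la_a(z_2)=0$. In both cases \eqref{disp} gives $\omega\to\infty$.
\end{proof}

The lemma also shows that the eigenvalues of $\Re$ at these pairs are nonconstant. Hence $\varphi(\Re)$ is defined for every rational function $\varphi$, and it is nonzero if $\varphi\ne0$.

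\subsection{Locality of symmetries}

As in \cite{CW}, applying a nonlocal operator to an element of $\cA^m$ means solving in $\cA$ the linear difference equations that define it.

\begin{theorem}\label{thm:R}
Every element of $\C(\Re)$ is a Nijenhuis recursion operator of the lattice. The local flows \eqref{flows} satisfy $\Re K_k=K_{k+1}$ if $q>0$, and $\Re K_{k+1}=K_k$ if $q<0$.
\end{theorem}
\begin{proof}
The first statement follows from Lemma \ref{lem:eig}(1), Lemma \ref{lem:disp} and Theorem \ref{thm:auto}. For the second, note that for every integer $n$
\[
[(L^{n+d})_+,L]=L^d\,[(L^n)_+,L]+[Y,L],\qquad Y=(L^{n+d})_+-L^d(L^n)_+ .
\]
Here $Y\in\cA[\cS,\cS^{-1}]$. So $Y$ is a local solution of the equations defining $\Pi$ in \eqref{defR}.
\end{proof}

\subsection{Hamiltonian structure}

We write $\Tr$ for the trace of the coefficient of $z^0$. A covector $\theta\in T_{xy}$ is represented by $\theta=\sum_j\cS^{jd-q}\theta_j$, so that $\langle\theta,X\rangle=\Tr\theta X$. Define
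\begin{equation}\label{defH}
H\theta=(L\theta)_+L-L(\theta L)_++(\cS^q\phi)L-L\phi,\qquad
\phi=(1-\cS^q)^{-1}\res[L,\theta].
\end{equation}
This is Adler's map \cite{Adler} with a Dirac correction. Define also the functionals
\[
h_k=\frac1{\sigma kd}\int\Tr\res L^{\sigma kd}.
\]

\begin{theorem}\label{thm:H}
The operators $\varphi(\Re)H$, with $\varphi$ a rational function, are pairwise compatible Hamiltonian operators of the lattice. The operator $H$ is invertible, and $K_k=H\,\delta h_k$ for all $k\geq1$. In particular,
\[
K=H\,\delta h_1=\Re^{-\sigma}H\,\delta h_2 .
\]
\end{theorem}
\begin{proof}
At a regular pair, extend $\theta$ to the doubly infinite series $\Phi$, with powers congruent to $-q$, such that $\Tr\Phi Y=\langle\theta,\Pi Y\rangle$ for all $Y$ in the space $E^{(q)}$ of the pair $(y,x)$. Since $\Phi$ annihilates commutators with $L$, we have $[L,\Phi]=0$. Hence
\[
[(L\Phi)_+,L]=(L\Phi)_+L-L(\Phi L)_+ .
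\]
Powers of $\Phi$ above $p$ or below $-q$ do not contribute to the right side. The remaining part of $\Phi$ is $\theta+\phi\cS^{-q}$, and $\res[L,\Phi]=0$ gives the value of $\phi$ in \eqref{defH}. Therefore
\begin{equation}\label{HPhi}
H\theta=[(L\Phi)_+,L]=-[(L\Phi)_-,L]\in T_{xy}.
\end{equation}

\emph{Skewsymmetry.} For series $\Psi$ and $\Phi$ that commute with $L$, put $\kappa(\Psi,\Phi)=\Tr\Psi[\Phi_+,L]$. Using $[\Phi_+,L]=-[\Phi_-,L]$, we get
\[
\kappa(\Psi,\Phi)=\Tr L(\Psi_+\Phi_+-\Psi_-\Phi_-)-\Tr L(\Phi_+\Psi_+-\Phi_-\Psi_-).
\]
So $\kappa$ is skewsymmetric. For $n\geq0$, the difference $(L^n\Phi)_+-L^n\Phi_+$ is a Laurent polynomial. It follows that
\[
\kappa(\Psi,L^n\Phi)=\Tr\Psi L^n[\Phi_+,L]=\kappa(L^n\Psi,\Phi).
\]
For the same reason $\Re^kH\theta=[(L^{kd+1}\Phi)_+,L]$. If $\Psi$ extends $\vartheta$, then $\langle\vartheta,\Re^kH\theta\rangle=\kappa(\Psi,L^{kd+1}\Phi)$, which is skewsymmetric. Thus $H^\dagger=-H$ and $\Re H=H\Re^\dagger$. Consequently every $\varphi(\Re)H$ is skewsymmetric.

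\emph{Invariance.} Let $\theta_t=-K_*^\dagger\theta$. Since $\nabla$ induces $D_t-K_*$, this means that $\nabla\Phi=0$. Then $\nabla(L\Phi)=0$, and
\[
\nabla\big((L\Phi)_+\big)=[B,L\Phi]_+-[B,(L\Phi)_+]
\]
is a Laurent polynomial. By \eqref{HPhi}, $\nabla H\theta\in[L,E]$, that is, $(D_t-K_*)H\theta=0$. So $H$ is a Noether operator, and so is $\varphi(\Re)H$. Theorem \ref{thm:auto} now shows that these operators are Poisson and compatible.

\emph{Invertibility.} If $H\theta=0$, both $(L\Phi)_+$ and $(L\Phi)_-$ commute with $L$. By \eqref{extreme}, the former has no lowest term and the latter has no highest term. So $L_x\Phi=\Phi L_y=0$, and both $\det L_x$ and $\det L_y$ annihilate $\Phi$. These Laurent polynomials are coprime at a generic pair, as one sees by rescaling $s_x$. Hence $\Phi=0$.

\emph{Hamiltonians.} The gradient $\delta h_k$ consists of the coefficients of $\cS^{jd-q}$ in $\Phi=L^{\sigma kd-1}$. This series commutes with $L$ and has coefficients in $\cA$. The computation leading to \eqref{HPhi} gives $H\delta h_k=K_k$, with a local $\phi$. The last formula follows from Theorem \ref{thm:R}.
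\end{proof}

\section{Classification of operators and symmetries}\label{sec:class}

Both classifications use resonances between three waves, in the spirit of Zakharov and Schulman \cite{ZS}. In the nonabelian setting the three points can be chosen independently, and this makes the set of resonances irreducible.

Fix $n$. Let $W_k$ be the set of $(z,\la;x_1,\dots,x_k)$, with $z\neq0$ and points $x_i$ of size $n$, such that $\det(L_{x_i}(z)-\la)=0$ for all $i$. We may replace the coordinate $u^m_{x_i}$ by the singular matrix $L_{x_i}(z)-\la$. Then $W_k$ becomes the product of $\C^*\times\C$ with the $k$-th power of an irreducible variety. In particular $W_k$ is irreducible, and the maps $W_3\to W_2$ that forget a point are onto.

\subsection{Recursion and Hamiltonian operators}

Choose $a\in\C^m$ such that $1+\sum_ja_jt^j=\prod_{r=1}^m(1-\gamma_rt)$, with distinct positive $\gamma_r$.

\begin{lemma}\label{lem:special}
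Let $x=(s,aI)$ and $y=(s',0)$ have arbitrary sizes, with $s,s'$ diagonal. Let $G$ be the group of Lemma \ref{lem:lead} at this stationary pair. For almost all $s,s'$, the operators $Z$ and $K_*$ have simple spectrum, and no difference of two distinct eigenvalues of $K_*$ lies in $G$. Moreover, $Z$, $K_*$ and $\Re$ have simple spectrum at generic scalar pairs.
\end{lemma}
\begin{proof}
The operators act separately on each matrix entry $(i,j)$. Put $\varepsilon=\varepsilon_{ij}=(s_i/s_j')^{-q}$ and $\zeta=z_1^d=(s_iz)^d$. Then \eqref{disp} reads
\[
\prod_r(1-\gamma_r/\zeta)=\varepsilon,\qquad
\omega=P_a(z_1)-\varepsilon^{\sigma d}\zeta^{|q|},\qquad \la^d=\varepsilon^d\zeta^q .
\]
For small $\varepsilon$ the roots $\zeta$ are close to the $\gamma_r$. For fixed $i$, different $j$ give different $\zeta$, because $\zeta$ determines $\varepsilon$. Hence the eigenvalues $\zeta/s_i^d$ of $Z$ are distinct for generic $s,s'$. For a single entry, the eigenvalues $\la^d$ are distinct too.

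The rescaling $s\mapsto\alpha s$ leaves the countable group $G$ unchanged. So it suffices to show, for almost all $s,s'$, that the difference of any two branches $\omega$ is a nonconstant function of $\alpha$. Let $\alpha\to0$.

If $q<0$, then $\varepsilon\to0$ and $\omega\sim-\varepsilon_{ij}^{-d}\gamma_r^{|q|}$. For generic $s,s'$ all the differences are unbounded.

If $q>0$, then $\varepsilon\to\infty$ and $\zeta^m\sim a_m/\varepsilon$. So $|\omega|\sim C|\varepsilon_{ij}|^{p/m}$, with the same $C>0$ for all branches. Differences between different entries are therefore unbounded when the $|\varepsilon_{ij}|$ are distinct.

Suppose, still with $q>0$, that two branches of one entry differ by a constant. Since $\varepsilon$ is a rational function of $\zeta$, monodromy permutes the $m$ roots transitively. The finite set of branches is then stable under adding that constant, which must be zero. Continuing to $\varepsilon=0$, we find that $P_a$ takes the same value at two different roots $\zeta=\gamma_r$ and $\zeta=\gamma_{r'}$. But $P_a$ is the coefficient of $t^q$ in $\prod_l(1-\gamma_lt)^d/(1-\zeta t)$. The difference of these two values is thus $\gamma_r-\gamma_{r'}$ times the coefficient of $t^{q-1}$ in
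\[
\frac{\prod_l(1-\gamma_lt)^d}{(1-\gamma_rt)(1-\gamma_{r'}t)} .
\]
This is a polynomial of degree $N-2\geq q-1$ with positive roots. Its coefficients are all nonzero, a contradiction.

The last statement follows, since having simple spectrum is an open condition.
\end{proof}

\begin{lemma}\label{lem:commZ}
Every rational recursion operator $\Lambda$ commutes with $Z$ at each regular pair where it is defined.
\end{lemma}
\begin{proof}
Fix the sizes and suppose that $C=[Z,\Lambda]\neq0$. By Lemma \ref{lem:eig}(1), $D_tC=[K_*,C]$. Take $s,s'$ as in Lemma \ref{lem:special}, such that $C$ is a nonzero rational function of $u_x,u_y$. Let $C_0$ be its leading term at the pair $o$ of that lemma. By Lemma \ref{lem:lead}, $C_0$ is diagonal in the eigenbasis of $K_*(o)$. This is also the eigenbasis of $Z(o)$, since the two operators commute. On the other hand, $\tr(Z^kC)=0$ for all $k\ge0$, so $\tr(Z(o)^kC_0)=0$. As $Z(o)$ has simple spectrum, $C_0=0$, a contradiction.
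\end{proof}

\begin{theorem}\label{thm:class}
The rational recursion operators of the lattice of $L$ are exactly the elements of $\C(\Re)$. Its rational Noether operators are exactly the elements of $\C(\Re)H$, and all of them are Hamiltonian.
\end{theorem}
\begin{proof}
Let $\Lambda$ be a recursion operator, defined at generic pairs of size $n$. At a generic point of $W_2$, the spectrum of $Z$ is simple, and $\la$ is a simple eigenvalue of $L_x(z)$ and of $L_y(z)$. Let $\xi_x,v_x$ and $\xi_y,v_y$ be their row and column eigenvectors. By Lemmas \ref{lem:eig} and \ref{lem:commZ},
\[
\xi_x\,(\Lambda X)(z)\,v_y=\psi(z,\la;x,y)\;\xi_xX(z)v_y
\]
for a rational function $\psi$ on $W_2$. We show that $\psi$ depends only on $\la^d$.

Take a generic point $(z,\la;x,y,w)$ of $W_3$. Choose $Y\in T_{yw}$ with $\xi_yY(z)v_w\neq0$, and put $\hat y=[y,Y,w]$. The pair $(x,\hat y)$ is regular and $\Lambda$ is defined there. By triangularity, $z^d$ is an eigenvalue of $Z$ of algebraic multiplicity two. To find its geometric multiplicity we use Lemma \ref{lem:eig}(2), and solve $L_x(z)U=UL_{\hat y}(z)$ for $U=(U_1,U_2)$:
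\[
L_x(z)U_1=U_1L_y(z),\qquad L_x(z)U_2-U_2L_w(z)=U_1Y(z).
\]
The first equation gives $U_1=c\,v_x\xi_y$. Multiplying the second by $\xi_x$ and $v_w$, we get $c\,(\xi_xv_x)(\xi_yY(z)v_w)=0$. Since $\la$ is simple, $\xi_xv_x\ne0$, so $c=0$. Then $U_2$ is a multiple of $v_x\xi_w$.

Thus $Z$ has a Jordan block of size two with eigenvalue $z^d$. The operator $\Lambda$ commutes with $Z$, so it has a single eigenvalue on this block. By triangularity its eigenvalues there are $\psi(z,\la;x,y)$ and $\psi(z,\la;x,w)$. Hence $\psi$ does not depend on its last argument. The same calculation at the pair $(\hat y,x)$ shows that it does not depend on $x$.

So $\psi=\psi(z,\la)$. The substitution $(s_x,s_y,z)\mapsto(ts_x,ts_y,z/t)$ changes none of $\Lambda$, $L(z)$ and $X(z)$. Therefore $\psi=\psi(\la)$. If $\varrho^d=1$, the substitution $(z,\la)\mapsto(\varrho z,\varrho^q\la)$ only rescales the functional $\xi_xX(z)v_y$. Since $\gcd(q,d)=1$, it follows that $\psi=\varphi_n(\la^d)$ for a rational function $\varphi_n$.

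These functionals form a basis of left eigenvectors of $Z$. By Lemma \ref{lem:eig}(3), $\Lambda=\varphi_n(\Re)$ at generic pairs of size $n$. The same argument applies to size $kn$, and restricting to direct sums gives $\varphi_{kn}=\varphi_n$. Hence $\Lambda=\varphi_n(\Re)$.

Finally, if $\tilde H$ is a Noether operator, then $\tilde HH^{-1}$ is a recursion operator by \eqref{inv}. So $\tilde H\in\C(\Re)H$. The remaining statements are in Theorems \ref{thm:R} and \ref{thm:H}.
\end{proof}

\subsection{Local symmetries}

When $q>0$ and $d=1$, the operator $L$ has a constant term, and adding a number to $L$ does not change $[L_+,L]$. We denote the corresponding symmetry $L_\tau=1$ by $K_0$. In all other cases we set $K_0=0$.

In this subsection $n=1$. We write
\[
\mu_a=z\la_a'(z),\qquad \pi_a=zP_a'(z).
\]
Each level set $\{(a,z):\la_a(z)=\la\}$ is irreducible, since the equation can be solved for $a_m$. Its subset where all $a_j\neq0$, on which all elements of $\cA$ are defined, is dense. We shall often specialise polynomial identities to
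\begin{equation}\label{spec}
\begin{gathered}
a_1=\dots=a_{m-1}=0,\qquad t=z^q,\qquad v=a_mz^{-p},\\
\la_a=t+v,\qquad \mu_a=qt-pv=Nt-p\la_a .
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:const}
After subtracting a multiple of $K_0$, every local symmetry $Q$ vanishes at all scalar points.
\end{lemma}
\begin{proof}
The operator $D_Q-Q_*$ commutes with $D_t-K_*$. So $D_Q\Re-[Q_*,\Re]$ is a recursion operator, and it equals some $\varphi(\Re)$ by Theorem \ref{thm:class}. At a generic scalar pair, the simple eigenvalue $\la^d$ of $\Re$ then satisfies $D_Q\la^d=\varphi(\la^d)$. Thus $D_Q\la=F(\la)$ for a rational function $F$.

Put $Q_a(z)=\sum_jQ^j(a)z^{q-jd}$. Differentiating $\la=\la_a(z_1)=\la_b(z_2)$ gives
\[
\frac{F(\la)-Q_a(z_1)}{\mu_a(z_1)}=D_Q\log z=\frac{F(\la)-Q_b(z_2)}{\mu_b(z_2)} .
\]
The common value is a rational function $g$ of $\la$ alone, so
\begin{equation}\label{Fg}
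Q_a=F(\la_a)-g(\la_a)\mu_a .
\end{equation}
Suppose that $F$ or $g$ has a finite pole. The leading polar coefficient of \eqref{Fg} gives $\alpha=\beta\mu_a(z)$ on a level set, with $(\alpha,\beta)\neq(0,0)$. This is impossible, since $\mu_a$ is not constant there by \eqref{spec}. Hence $F$ and $g$ are polynomials.

The right side of \eqref{Fg} contains only the powers $z^{q-jd}$, $1\leq j\leq m$, and by continuity this holds for all $a$. Under \eqref{spec} it is a polynomial in $t$ and $v$. The monomials $t^iv^l=a_m^lz^{qi-pl}$ are linearly independent, so only those with $-p\leq qi-pl<q$ may occur. Let $r=\max(\deg F,1+\deg g)$, and let $\alpha,\beta$ be the coefficients of $\la^r$ in $F$ and $\la g$. If $r\geq1$, the part of degree $r$ is
\[
(t+v)^{r-1}\big((\alpha-q\beta)t+(\alpha+p\beta)v\big).
\]
Suppose $r\geq2$. Then $v^r$ is not allowed, so $\alpha=-p\beta\ne0$, and both $t^r$ and $tv^{r-1}$ occur. The first is not allowed if $q>0$, and the second is not allowed if $q<0$. Hence $r\leq1$. Since $t$ is not allowed,
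\[
Q_a=\beta(q\la_a-\mu_a)+\gamma
\]
for some constants $\beta,\gamma$. The constant $\gamma$ can occur only if $q>0$ and $d=1$, and we remove it using $K_0$.

The field $q\la_a-\mu_a$ generates the scaling $a_j\mapsto e^{jd\tau}a_j$, which multiplies the eigenvalues \eqref{disp} of $K_*$ by $e^{|q|d\tau}$. But at scalar pairs $D_QK_*=[Q_*,K_*]$, so $Q$ preserves these eigenvalues. They are not all zero, so $\beta=0$.
\end{proof}

Now let $Q$ be a local symmetry that vanishes at scalar points. At scalar pairs $Q_*$ commutes with $K_*$, whose spectrum is generically simple. So, at each root of \eqref{disp},
\begin{equation}\label{Om}
(Q_*X)(z)=\Omega(a,z_1;b,z_2)\,X(z).
\end{equation}
Taking $X=\cS^{-p}$ shows that $\Omega$ is given by a Laurent polynomial in $a,b,z_1,z_2$. It is invariant under $(z_1,z_2)\mapsto(\varrho z_1,\varrho z_2)$ for $\varrho^d=1$. By irreducibility, \eqref{Om} holds on all of $W_2$ where the components of $a$ and $b$ are nonzero.

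\begin{lemma}\label{lem:add}
For three pairs $(a,z_1)$, $(b,z_2)$, $(c,z_3)$ on the same level set, the corresponding values of $\Omega$ satisfy $\Omega_{12}+\Omega_{23}=\Omega_{13}$.
\end{lemma}
\begin{proof}
It suffices to consider a generic point $(z,\la;x_1,x_2,x_3)$ of $W_3$. Let $X\in T_{x_1x_2}$ and $Y\in T_{x_2x_3}$ be the eigenvectors of $K_*$ that belong to the root $z$. They are also eigenvectors of $Q_*$, and $X(z)Y(z)\neq0$. At the triangular point with superdiagonal $X,Y$, the corner entry of $D_KQ=D_QK$ is
\[
Q_*K''(X,Y)+(\omega_{12}+\omega_{23})Q''(X,Y)=K_*Q''(X,Y)+(\Omega_{12}+\Omega_{23})K''(X,Y).
\]
We evaluate at $z$. Since $\omega_{13}=\omega_{12}+\omega_{23}$ by \eqref{disp}, we obtain
\[
(\Omega_{13}-\Omega_{12}-\Omega_{23})\,K''(X,Y)(z)=0 .
\]
It remains to show that the second factor is generically nonzero.

Let $B_X$ and $B_Y$ be the superdiagonal entries of $B$ at the triangular point. The $(1,2)$ entry of $[B,L]$ gives the identity of Laurent polynomials
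\[
(B_{x_1}-B_{x_2})X-(L_{x_1}-L_{x_2})B_X=\omega_{12}X .
\]
Differentiating at the root, we get $(\pi_1-\pi_2)X(z)=(\mu_1-\mu_2)B_X(z)$, where $\pi_1=\pi_a(z_1)$ and so on. The same holds for $Y$. The corner entry of $[B,L]$ at the root is therefore
\[
K''(X,Y)(z)=B_XY-XB_Y=X(z)Y(z)\left(\frac{\pi_1-\pi_2}{\mu_1-\mu_2}-\frac{\pi_2-\pi_3}{\mu_2-\mu_3}\right).
\]
It vanishes only if the three points $(\mu_i,\pi_i)$ are collinear. Since $W_3$ is irreducible, it is enough to check that the points $(\mu_a(z),\pi_a(z))$ with $\la_a(z)=1$ do not lie on one line. Under \eqref{spec} we have $\mu=Nt-p$ and $v=1-t$. There are three cases.

If $q<0$, then
\[
\pi=\sum_{i\geq0}\binom{-d}{i}\max(0,|q|d-Ni)\,t^{-d-i}(1-t)^i
\]
has a pole at $t=0$, so it is not affine in $t$.

If $q>0$ and $d\geq2$, then
\[
\pi=\sum_{i=0}^d\binom di c_i\,t^i(1-t)^{d-i},\qquad c_i=\max(0,Ni-pd).
\]
This Bernstein polynomial is affine only if the $c_i$ form an arithmetic progression. They do not, because $c_0=0$, $c_1<q$ and $c_d=qd$.

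If $q>0$ and $d=1$, we also allow a constant term $a_q$ in $\la_a$. Then $t$ and $v$ are independent on the level set, and $(\mu,\pi)=(qt-pv,qt)$ fills an open set.
\end{proof}

\begin{theorem}\label{thm:sym}
The local symmetries of the lattice of $L$ are exactly the finite linear combinations of $K_0,K_1,K_2,\dots$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:const}, we may assume that $Q$ vanishes at scalar points. Fix $a$ as in Lemma \ref{lem:disp}, with all $a_j\neq0$. Write $\la=\la_a$ and $\Omega(z_1,z_2)=\Omega(a,z_1;a,z_2)$. Let $f(z_1)$ be the average of $\Omega(z_1,z_3)$ over the roots $z_3$ of $\la(z_3)=\la(z_1)$. It is a rational function of $z_1^d$, and Lemma \ref{lem:add} gives
\[
\Omega(z_1,z_2)=f(z_1)-f(z_2)\qquad\text{whenever }\la(z_1)=\la(z_2).
\]
The function $f$ can have poles only in fibres of $\la$ that contain $0$ or $\infty$. Near these fibres the roots fall into the following groups:
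\begin{itemize}
\item the $p$ roots that tend to $0$ as $\la\to\infty$;
\item the $|q|$ roots that tend to $\infty$ as $\la^\sigma\to\infty$;
\item if $q<0$, the $N$ roots that tend to points of $\C^*$ as $\la\to0$.
\end{itemize}
Within a group, $\eta=z_1/z_2$ stays in a compact subset of $\C^*$. By \eqref{Om}, $\Omega$ is an eigenvalue of the Laurent polynomial matrix $Q_*(\eta)$, so it stays bounded. Hence, on each group, $f$ differs by a bounded amount from its average over the group. That average is a meromorphic function of $\la^d$ near $\infty$ or near $0$.

Subtracting from $f$ a Laurent polynomial in $\la^d$ does not change $\Omega$. In this way we remove the poles of $f$ on the first and third groups, so that $f$ becomes a polynomial in $z$. The second group then shows that $f=\sum_{k\geq1}c_k\la^{\sigma kd}+O(1)$ as $z\to\infty$, with a finite sum. Therefore
\[
f=\sum_kc_k(\la^{\sigma kd})_++\mathrm{const}.
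\]
By \eqref{disp}, the symmetry $\tilde Q=Q-\sum_kc_kK_k$ has $\Omega=0$ on the background $a$. For large $\eta$, the polynomial $z^p(\tilde Q_*X)(z)$ has degree less than $N$ and vanishes at the $N$ distinct roots of Lemma \ref{lem:disp}. Hence $\tilde Q_*(\eta)=0$.

We finish with the symbolic method, as used in \cite{NW}. Expand $\tilde Q$ in the variables $v^i_k=u^i_k-a_i$. This is the Magnus embedding of $\cA$ into noncommutative power series, and it is injective. We have shown that the terms of degree $0$ and $1$ vanish. Suppose that the first nonzero term has degree $r\geq2$. Replace each monomial $v^{i_1}_{k_1}\cdots v^{i_r}_{k_r}$ by $\eta_1^{k_1}\cdots\eta_r^{k_r}$ times the corresponding coordinate form on $(\C^m)^{\otimes r}$. We obtain a nonzero Laurent polynomial $\hat Q$ with values in $\operatorname{Hom}((\C^m)^{\otimes r},\C^m)$. In degree $r$ the symmetry condition reads
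\[
K_*(\eta_1\cdots\eta_r)\,\hat Q=\hat Q\sum_{i=1}^r1\otimes\dots\otimes K_*(\eta_i)\otimes\dots\otimes1 .
\]
By Lemmas \ref{lem:nr} and \ref{lem:disp}, the two matrices multiplying $\hat Q$ have disjoint spectra for generic $\eta_i$. So $\hat Q=0$, a contradiction. Thus $\tilde Q=0$.
\end{proof}

\section{Examples of nonabelian integrable equations}\label{sec:ex}

\subsection{Nonabelian Bogoyavlensky lattices}

Let $m=1$ and $q>0$. Then $L=\cS^q+u\cS^{-p}$, with $p$ and $q$ coprime and $d=N$. For $q=1$ the lattice is \eqref{nib}. For $p=1$ it is the product form
\[
u_t=u_q\cdots u_1u-uu_{-1}\cdots u_{-q}.
\]
Put
\[
F_k=\begin{cases}
(\rt_{u_k}\cS^q-\lt_u\cS^{-p})(\cS^q-1)^{-1},&0\leq k<q,\\[2pt]
(\cS^{N+k}\rt_u-\lt_u\cS^k)(\cS^{p+k}\rt_u-\lt_u\cS^k)^{-1},&-p\leq k<0 .
\end{cases}
\]
Define $k_0=-p$, and set $k_{i+1}=k_i+q$ if $k_i<0$ and $k_{i+1}=k_i-p$ if $k_i\geq0$.

\begin{proposition}\label{prop:scalar}
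For $L=\cS^q+u\cS^{-p}$ we have
\[
\Re=F_{k_{N-1}}\cdots F_{k_1}F_{k_0},\qquad
H=(\rt_u\cS^q-\lt_u\cS^{-p})(\cS^q-1)^{-1}(\cS^p\rt_u-\lt_u).
\]
\end{proposition}
\begin{proof}
Modulo $[L,E]$, left and right multiplication by $L$ agree. We have
\[
(f\cS^k)L=f\cS^{k+q}+fu_k\cS^{k-p}.
\]
If $k\geq0$, subtract $[L,g\cS^k]$ with $g=(\cS^q-1)^{-1}f$. By \eqref{extreme}, the remainder is $(F_kf)\cS^{k-p}$. If $k<0$, write $f=(\cS^{p+k}\rt_u-\lt_u\cS^k)e$ and subtract $[L,g\cS^k]$ with $g=-\cS^{p+k}\rt_ue$. The remainder is $(F_kf)\cS^{k+q}$. Applying this $N$ times gives $\Re$.

For a covector $\cS^p\theta$, the first two terms of \eqref{defH} cancel, and $\res[L,\cS^p\theta]=(\lt_u-\cS^p\rt_u)\theta$. This gives $H$.
\end{proof}

For example, $(p,q)=(3,2)$ gives $\Re=F_0F_{-2}F_1F_{-1}F_{-3}$. For $q=1$ we get $\Re=F_0F_{-1}\cdots F_{-p}$, which is the recursion operator of \cite{CW}. Expanding $H$ in this case gives the Hamiltonian operator found there,
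\[
H=\sum_{i=1}^p(\rt_u\cS^i\rt_u-\lt_u\cS^{-i}\lt_u)+\rt_u(\rt_u-\lt_u)+(\rt_u-\lt_u)(\cS-1)^{-1}(\rt_u-\lt_u).
\]
It can also be written as $H=(\rt_u\cS^p-\lt_u)(\cS-1)^{-1}(\cS\rt_u-\cS^{-p}\lt_u)$. By Theorem \ref{thm:H}, the NIB lattice therefore has the compatible second Hamiltonian operator
\[
\Re H=F_0F_{-1}\cdots F_{1-p}\,(\cS\rt_u-\lt_u\cS^{-p})\,\cS^p(\cS-1)^{-1}(\cS\rt_u-\cS^{-p}\lt_u).
\]
When $\lt_u=\rt_u$, this reduces to the commutative operator of \cite{W12}. For the nonabelian Volterra chain it is
\[
\Re H=(\rt_u\cS-\lt_u\cS^{-1})(\cS-1)^{-1}(\cS\rt_u\cS-\lt_u)(\cS-1)^{-1}(\cS\rt_u-\cS^{-1}\lt_u).
\]

\begin{corollary}
Up to a constant factor, $H$ is the only Noether operator of the lattice of $\cS^q+u\cS^{-p}$, $q>0$, of the form $A_0+\sum_iA_i(\cS^q-1)^{-1}C_i$ with local $A_i,C_i$. No nonzero Noether operator is local. In particular, $H$ is the only weakly nonlocal Hamiltonian operator of \eqref{nib}, up to a factor.
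\end{corollary}
\begin{proof}
At a scalar pair with generic values $a,b$ of $u$, Proposition \ref{prop:scalar} gives
\[
\Re=\frac{\eta^{-pq}(b\eta^N-a)^N}{(\eta^q-1)^q(b\eta^p-a)^p},\qquad
H=\frac{\eta^{-p}(b\eta^N-a)(b\eta^p-a)}{\eta^q-1}.
\]
In $\C^*$, an operator of the stated form has at most simple poles, all at $\eta^q=1$. By Theorem \ref{thm:class}, it equals some $\varphi(\Re)H$. A pole of $\varphi$ at $\infty$ gives a multiple pole at $\eta=1$. A pole of $\varphi$ at $0$ gives poles at $b\eta^N=a$. Any other value is taken by $\Re$ at some $\eta\in\C^*$ where $H$ is finite and nonzero, so a pole of $\varphi$ there gives a forbidden pole too. Hence $\varphi$ is constant. Finally, $H$ has a pole at $\eta=1$, so it is not local.
\end{proof}

\subsection{Nonabelian Toda, Blaszak--Marciniak and Belov--Chaltikian lattices}

The Toda and Blaszak--Marciniak lattices of \cite{CW} are the lattices of
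\[
L=\cS+b+a_{-1}\cS^{-1}\qquad\text{and}\qquad L=\cS^2+u_1\cS-v_1+w\cS^{-1}.
\]
For $L=\cS^{-1}+v\cS^{-2}+u_{-1}\cS^{-3}$ we have $B=\cS-v_1$. After reversing time, the lattice is the Belov--Chaltikian system
\[
u_t=v_2u-uv_{-1},\qquad v_t=v_1v-vv_{-1}+u_{-1}-u,
\]
whose study was proposed in \cite{CW}. The two-field family $(q,m)=(1,2)$, $d\geq2$, whose Hamiltonian structure is noted as unknown in \cite{Car}, is also of the form \eqref{lax}. For each of these systems, Theorems \ref{thm:class} and \ref{thm:sym} list all rational recursion and Hamiltonian operators and all local symmetries.

\subsection{More nonabelian integrable equations}

Theorem \ref{thm:auto} needs no Lax operator. The following lattices of \cite[Section 5]{CW} are dispersive, as the last column shows. For the Ablowitz--Ladik lattice we assume $(\alpha,\beta)\neq(0,0)$.
\begin{center}
\begin{tabular}{lll}
Lattice & Constant solution & Eigenvalues $\omega$ of $K_*(\eta)$\\\hline
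modified Volterra & $u=1$ & $\eta-\eta^{-1}$\\
relativistic Toda & $u=v=1$ & $\omega^2+2+(\omega-1)\eta-(\omega+1)\eta^{-1}=0$\\
Merola--Ragnisco--Tu & $u=v=0$ & $\eta,\ \ -\eta^{-1}$\\
Kaup & $u=1,\ v=0$ & $\eta-1,\ \ 1-\eta^{-1}$\\
Ablowitz--Ladik & $u=v=0$ & $\alpha\eta-\beta\eta^{-1},\ \ \beta\eta-\alpha\eta^{-1}$\\
Chen--Lee--Liu & $u=v=0$ & $\eta-1,\ \ 1-\eta^{-1}$
\end{tabular}
\end{center}
Every rational recursion operator of these systems is therefore Nijenhuis. All their skewsymmetric rational Noether operators are Poisson and pairwise compatible.

\section{Discussion and further work}

For the lattices \eqref{lax}, the two operators $\Re$ and $H$ generate all rational recursion and Hamiltonian operators. The reason is visible in the proof of Theorem \ref{thm:class}. The space $T_{xy}$ splits over the intersection points of the spectral curves of $x$ and $y$. A recursion operator acts on it by a function on the $(z,\la)$-plane, and that function can depend only on $\la^d$.

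The classification concerns operators and symmetries built from the algebra $\cA$. For matrices of a fixed size one may also allow traces, constant matrices or explicit dependence on the lattice site, and such objects are not covered. We have not classified the conservation laws either.

For the systems in the last table we have proved the Nijenhuis and Poisson properties, but not completeness. Their Lax representations are not of the form \eqref{lax}. It would be natural to extend Section \ref{sec:class} to ratios of difference operators, and to understand how the nonlocal operators $\varphi(\Re)H$ behave under the quantisation of \cite{CMW}.

\begin{thebibliography}{99}

\bibitem{Adler} M.~Adler, On a trace functional for formal pseudo-differential operators and the symplectic structure of the Korteweg--de Vries type equations, \emph{Invent. Math.} 50 (1979), 219--248.

\bibitem{Bog88} O.~I.~Bogoyavlensky, Integrable discretizations of the KdV equation, \emph{Phys. Lett. A} 134 (1988), 34--38.

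\bibitem{Bog91} O.~I.~Bogoyavlensky, Algebraic constructions of integrable dynamical systems: extensions of the Volterra system, \emph{Russian Math. Surveys} 46:3 (1991), 1--64.

\bibitem{Carlet} G.~Carlet, The extended bigraded Toda hierarchy, \emph{J. Phys. A} 39 (2006), 9411--9435.

\bibitem{Car} S.~Carpentier, Arithmetic supports of Lax difference hierarchies, arXiv:2606.24273.

\bibitem{CMW} S.~Carpentier, A.~V.~Mikhailov and J.~P.~Wang, Algebraic quantisation approach to integrable differential-difference equations, arXiv:2509.21775.

\bibitem{CW} M.~Casati and J.~P.~Wang, Recursion and Hamiltonian operators for integrable nonabelian difference equations, arXiv:1910.06807.

\bibitem{CW2} M.~Casati and J.~P.~Wang, Hamiltonian structures for integrable nonabelian difference equations, arXiv:2101.06191.

\bibitem{FV} M.~Fairon and D.~Valeri, Double multiplicative Poisson vertex algebras, arXiv:2110.03418.

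\bibitem{GKS} M.~G\"urses, A.~Karasu and V.~V.~Sokolov, On construction of recursion operators from Lax representation, \emph{J. Math. Phys.} 40 (1999), 6473--6490.

\bibitem{KV} D.~S.~Kaliuzhnyi-Verbovetskyi and V.~Vinnikov, Noncommutative rational functions, their difference-differential calculus and realizations, arXiv:1003.0695.

\bibitem{KKV} P.~Kersten, I.~Krasil'shchik and A.~Verbovetsky, On the integrability conditions for some structures related to evolution differential equations, arXiv:math/0310451.

\bibitem{KVV} I.~Klep, V.~Vinnikov and J.~Vol\v{c}i\v{c}, Multipartite rational functions, arXiv:1509.03316.

\bibitem{Kup} B.~A.~Kupershmidt, \emph{KP or mKP: Noncommutative Mathematics of Lagrangian, Hamiltonian, and Integrable Systems}, American Mathematical Society, 2000.

\bibitem{NW} V.~Novikov and J.~P.~Wang, Integrability of nonabelian differential-difference equations: the symmetry approach, arXiv:2404.02326.

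\bibitem{Olver} P.~J.~Olver, \emph{Applications of Lie Groups to Differential Equations}, 2nd ed., Springer, 1993.

\bibitem{OS} P.~J.~Olver and V.~V.~Sokolov, Integrable evolution equations on associative algebras, \emph{Comm. Math. Phys.} 193 (1998), 245--268.

\bibitem{Suris} Yu.~B.~Suris, Nonlocal quadratic Poisson algebras, monodromy map, and Bogoyavlensky lattices, arXiv:solv-int/9610001.

\bibitem{W12} J.~P.~Wang, Recursion operator of the Narita--Itoh--Bogoyavlensky lattice, \emph{Stud. Appl. Math.} 129 (2012), 309--327.

\bibitem{ZS} V.~E.~Zakharov and E.~I.~Schulman, Degenerative dispersion laws, motion invariants and kinetic equations, \emph{Physica D} 1 (1980), 192--202.

\bibitem{ZTOF} H.~Zhang, G.-Z.~Tu, W.~Oevel and B.~Fuchssteiner, Symmetries, conserved quantities, and hierarchies for some lattice systems with soliton structure, \emph{J. Math. Phys.} 32 (1991), 1908--1918.

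\end{thebibliography}

\end{document}
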